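\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{The Optimal Oracle Complexity of\\ Problems with Weak Minty Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

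\begin{abstract}
Nonconvex-nonconcave min-max optimization is intractable in general, and the weak Minty condition of Diakonikolas, Daskalakis, and Jordan is among the mildest assumptions under which first-order methods are known to succeed. The condition has a parameter $\rho$, whose admissible range for $L$-Lipschitz operators has grown from $\rho<1/(8L)$ to $\rho<1/L$ over a series of works. We determine, for every $\rho\ge0$ and up to absolute constants, the dimension-free complexity of finding a point with operator norm at most $\epsilon$, starting at distance $R$ from a weak Minty solution. For $\rho L<1$ it is $\Theta\big(\frac{L^2R^2}{(1-\rho L)\epsilon^2}\big)$. The upper bound is attained by a single-loop method that also handles constraints, and the lower bound holds for all randomized algorithms. For $\rho L\ge1$, including the endpoint, every algorithm needs a number of queries exponential in the dimension, even when the operator is a gradient. This proves that the conjectured limit $1/L$ cannot be passed by any first-order method.
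\end{abstract}

\section{Introduction}

Adversarial training, generative modeling, and multi-agent reinforcement learning all lead to problems of the form
\begin{equation}\label{eq:minmax}
\min_x\max_y f(x,y),
\end{equation}
where $f$ is smooth but neither convex in $x$ nor concave in $y$. The stationary points of $f$ are the zeros of the Lipschitz operator $F=(\nabla_xf,-\nabla_yf)$. Without further structure, approximate zeros of Lipschitz operators take exponentially many queries to find \citep{hpv}, and so do approximate first-order solutions of constrained min-max problems \citep{dsz}.

\citet{ddj} identified a structural condition that avoids these barriers. It asks for a zero $u^*$ of $F$ that satisfies the \emph{weak Minty variational inequality} (weak \textsc{mvi}):
\begin{equation}\label{eq:wmvi}
(\forall u\in\rr^d):\quad \ip{F(u),u-u^*}\ge-\rho\|F(u)\|^2 .
\end{equation}
Let $F$ be $L$-Lipschitz, and let $R$ bound the distance from the initial point to $u^*$. Their main result (Theorem~3.2 there) is that for $\rho<\frac1{8L}$, a variant of the extragradient method finds a point with $\|F(u)\|\le\epsilon$ in $O\big(\frac{L^2R^2}{(1-8\rho L)\epsilon^2}\big)$ iterations.\footnote{They write $\rho/2$ in place of $\rho$ in \eqref{eq:wmvi}. We translate all earlier results to the normalization of \eqref{eq:wmvi}.} Later work extended the range to $\rho<1/L$, using methods with an inner loop \citep{akw,pmc}. Two questions remain. Is $1/L$ a limit of the problem, or only of these methods? And below that limit, how many evaluations of $F$ are needed?

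\paragraph{Our contributions.}
We answer both questions. Let $N^*$ be the least number of evaluations of $F$ with which a randomized algorithm can find a point with $\|F(u)\|\le\epsilon$, in every dimension and for every operator as above. For $\epsilon\le cLR$, where $c$ is an absolute constant, we prove that
\begin{equation}\label{eq:main}
N^*=\begin{cases}
\Theta\Big(\dfrac{L^2R^2}{(1-\rho L)\,\epsilon^2}\Big), & \text{if } 0\le\rho L<1,\\[2mm]
\infty, & \text{if } \rho L\ge1.
\end{cases}
\end{equation}
The constants hidden in $\Theta$ are absolute. Throughout, we write $\delta=1-\rho L$.

The upper bound is Theorem~\ref{thm:upper}. It is attained by a deterministic single-loop method, and it holds more generally for constrained and composite problems. The direct analysis of this method gives a factor $\delta^{-2}$. We reach $\delta^{-1}$ by showing that a moving average of the iterates has a small residual, although $F$ is neither linear nor monotone.

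The matching lower bound is Theorem~\ref{thm:lower}. The case $\rho L\ge1$ is Theorem~\ref{thm:threshold}, which gives a lower bound of $\frac12(\frac{LR}{4\epsilon})^{d-1}$ queries in dimension $d$, even for gradient fields. Proposition~\ref{prop:grad} shows that $\Omega(L^2R^2/\epsilon^2)$ queries are needed for gradient fields with $\rho=0$. Hence both the range $\rho<1/L$ and the rate $\epsilon^{-2}$ are optimal for \eqref{eq:minmax} itself.

\subsection{Further Related Work}

\begin{table}[t]
\centering
\caption{Number of operator evaluations needed to reach residual $\epsilon$, in units of $L^2R^2/\epsilon^2$. Here $\delta=1-\rho L$, the notation $O_\rho$ hides a factor depending on $\rho L$, and $\widetilde O$ hides logarithmic factors.}\label{tab}
\medskip
\begin{tabular}{|l||c|c|c|}
\hline
\textbf{Paper} & \textbf{Range of $\rho L$} & \textbf{Constraints} & \textbf{Evaluations}\\ \hline
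\citet{ddj} & $[0,1/8)$ & no & $O((1-8\rho L)^{-1})$\\ \hline
\citet{pethick22} & $[0,1/2)$ & yes & $O_\rho(1)$\\ \hline
\citet{bohm} & $[0,1/2)$ & no & $O_\rho(1)$\\ \hline
\citet{fan} & $[0,1-1/e)$ & no & $O_\rho(1)$\\ \hline
\citet{akw} & $[0,1)$ & yes & $\widetilde O(\delta^{-3})$\\ \hline
\citet{pmc} & $[0,1)$ & yes & $O_\rho(1)$\\ \hline
\textbf{This paper} & $[0,1)$ & yes & $\Theta(\delta^{-1})$\\ \hline
\textbf{This paper} & $[1,\infty)$ & --- & no dimension-free bound\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab} lists the known guarantees. The closest are those of \citet{akw}, who first reached $\rho<1/L$, and of \citet{pmc}, who removed a factor logarithmic in $1/\epsilon$. Both use an inexact relaxed proximal point method with step size $\eta\in(\rho,1/L)$. The standard bound for that method is $\frac{R^2}{(\eta-\rho)^2\epsilon^2}\ge\frac{L^2R^2}{\delta^2\epsilon^2}$ outer iterations, before the inner solves are counted. The limit $1/L$ was conjectured by \citet{fan}. The tightness results of \citet{pethick22,pmc} concern specific methods, whereas ours apply to all algorithms.

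Other work changes the computational model. Stochastic oracles are treated by \citet{akw} and \citet{ak26}, and \citet{colombo} report a tight sample complexity of order $\epsilon^{-4}$. Ellipsoid methods for Minty-type conditions trade a logarithmic dependence on $1/\epsilon$ for a polynomial dependence on the dimension \citep{afsz,sfj}.

Several of our tools are borrowed. The method combines the optimistic step of \citet{popov}, with two step sizes as in \citet{ddj} and \citet{bohm}, and a pull toward a moving average, as in \citet{zxsl}. The analysis of the average rests on an inequality of \citet{zar}. The lower bounds use the framework of zero-chains and random rotations \citep{ny,ws,cdhs}, and a change of variables in the spirit of \citet{minty}. Proposition~\ref{prop:grad} is an adaptation of the hard function of \citet{cdhs}; a related construction for quasar-convex functions is due to \citet{hss}.

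\section{Notation and Preliminaries}

All norms are Euclidean. We write $e_i$ for the standard basis vectors, $\one$ for the all-ones vector, and $t_+=\max\{t,0\}$.

\subsection{Inclusions with Weak MVI Solutions}

Let $F:\rr^d\to\rr^d$ be $L$-Lipschitz and let $A:\rr^d\rightrightarrows\rr^d$ be maximally monotone. We seek $u$ with $0\in F(u)+A(u)$, and measure progress by
\[
\res(u)=\mathrm{dist}\big(0,F(u)+A(u)\big).
\]
The unconstrained problem is the case $A=0$, in which $\res(u)=\|F(u)\|$. For a constrained problem, $A$ is the normal cone of the feasible set.

\begin{assumption}[Weak \textsc{mvi}]\label{as}
There is a point $u^*$ with $0\in F(u^*)+A(u^*)$ such that $\ip{g,u-u^*}\ge-\rho\|g\|^2$ for all $u$ and all $g\in F(u)+A(u)$.
\end{assumption}

In the lower bounds, $A=0$ and the initial point is the origin. An \emph{instance} is an $L$-Lipschitz operator on some $\rr^d$ that satisfies Assumption~\ref{as} with $\|u^*\|\le R$. An algorithm knows $d,L,\rho,R,\epsilon$ and queries $F$ adaptively, possibly using randomness. It \emph{succeeds} if some query $u$ has $\|F(u)\|\le\epsilon$; its output counts as a query. The quantity $N^*$ is the least number of queries that allows success with probability at least $1/2$ on every instance.

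\subsection{Useful Definitions and Facts}

For $0\le\rho L<1$, we fix the parameters
\begin{equation}\label{eq:params}
\mu=\frac{\delta}{2},\qquad \eta=\frac{1-\mu}{L},\qquad \gamma=\frac{\mu}{16}.
\end{equation}
The resolvent $J=(I+\eta A)^{-1}$ is single-valued and defined everywhere \citep{minty}. Let
\[
P=\eta F\circ J,\qquad Q=I-J,\qquad V=P+Q.
\]
Since $Q(w)\in\eta A(Jw)$, we have $V(w)\in\eta(F+A)(Jw)$, and so $\res(Jw)\le\|V(w)\|/\eta$. The point $w^*=u^*-\eta F(u^*)$ satisfies $Jw^*=u^*$, $V(w^*)=0$, and $w^*+P(w^*)=u^*$. When $A=0$, we simply have $J=I$, $Q=0$, and $V=P=\eta F$.

\begin{proposition}\label{prop:basic}
Let Assumption~\ref{as} hold with $0\le\rho L<1$. For all $w,w'$, and with $a=w+P(w)$,
\begin{gather}
(1+2\mu)\|P(w)-P(w')\|^2+\|Q(w)-Q(w')\|^2\le\|w-w'\|^2,\label{eq:lip}\\
\ip{V(w),a-u^*}\ge\mu\|V(w)\|^2,\label{eq:star}\\
\mu\big(\|V(w)\|^2+\|Jw-u^*\|^2\big)\le\|a-u^*\|^2.\label{eq:size}
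\end{gather}
\end{proposition}
\begin{proof}
Monotonicity of $A$ gives $\ip{Q(w)-Q(w'),Jw-Jw'}\ge0$, and thus $\|Jw-Jw'\|^2+\|Q(w)-Q(w')\|^2\le\|w-w'\|^2$. Now \eqref{eq:lip} follows because $\eta F$ is $(1-\mu)$-Lipschitz and $(1+2\mu)(1-\mu)^2\le1$.

Next, $a=Jw+V(w)$ and $\rho/\eta=\frac{1-2\mu}{1-\mu}\le1-\mu$, so Assumption~\ref{as} gives \eqref{eq:star}.

Finally, comparing $w$ with $w^*$ gives $\ip{V(w),Jw-u^*}\ge-(1-\mu)\|Jw-u^*\|^2$. Equivalently, $\ip{Jw-u^*,a-u^*}\ge\mu\|Jw-u^*\|^2$. Adding \eqref{eq:star} proves \eqref{eq:size}.
\end{proof}

For a random vector $W$, let $\Var W=\ee\|W-\ee W\|^2$. The next fact says that a nonexpansive map that nearly preserves variance nearly commutes with averaging.

\begin{fact}[\citealp{zar}]\label{fact:var}
If $\Psi$ is a $1$-Lipschitz map between Euclidean spaces and $W$ is a finitely supported random vector, then $\|\Psi(\ee W)-\ee\Psi(W)\|^2\le\Var W-\Var\Psi(W)$.
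\end{fact}
\begin{proof}
We have $\Var\Psi(W)+\|\ee\Psi(W)-\Psi(\ee W)\|^2=\ee\|\Psi(W)-\Psi(\ee W)\|^2\le\Var W$.
\end{proof}

\section{An Averaged Optimistic Method for Problems with Weak MVI Solutions}\label{sec:upper}

Given $u_0$ with $\|u_0-u^*\|\le R$, set $w_0=\bar w_0=u_0-\eta F(u_0)$ and $z_0=\bar z_0=w_0+P(w_0)$. With the parameters \eqref{eq:params}, the method is
\begin{equation}\label{eq:alg}\tag{\textsc{aog}}
\begin{aligned}
z_{k+1}&=z_k-\gamma V(w_k)-\gamma(z_k-\bar z_k), &\qquad \bar z_{k+1}&=(1-\gamma)\bar z_k+\gamma z_k,\\
w_{k+1}&=z_{k+1}-P(w_k), & \bar w_{k+1}&=(1-\gamma)\bar w_k+\gamma w_k.
\end{aligned}
\end{equation}
Its outputs are the points $\bar u_k=J\bar w_k$. An iteration evaluates $F$ and $J$ once. One more evaluation of each gives $\bar u_k$ and the bound $\|V(\bar w_k)\|/\eta$ on its residual.

Write $p_k,q_k,v_k$ for the values of $P,Q,V$ at $w_k$, and let
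\[
m_k=z_k-\bar z_k,\qquad d_k=w_k+p_k-z_k,\qquad y_k=v_k-d_k.
\]
Then $m_0=d_0=0$, and the updates give
\begin{equation}\label{eq:rec}
m_{k+1}=(1-2\gamma)m_k-\gamma v_k,\qquad d_{k+1}=p_{k+1}-p_k,\qquad w_{k+1}-w_k=-d_k-\gamma(v_k+m_k).
\end{equation}
We track the merit function
\[
h_k=D_k+(1+4\gamma)\|d_k\|^2-2\gamma\|y_k\|^2,\qquad\text{where}\quad D_k=\|z_k-u^*\|^2+\|\bar z_k-u^*\|^2.
\]
We first show that $h_k$ decreases, and that it is nonnegative in spite of its last term.

\begin{lemma}\label{lem:merit}
Let Assumption~\ref{as} hold with $0\le\rho L<1$. Then, for all $k\ge0$,
\[
h_{k+1}\le h_k-24\gamma^2\|v_k\|^2-\gamma\|m_k\|^2\qquad\text{and}\qquad h_k\ge\tfrac12\big(D_k+\|d_k\|^2\big).
\]
\end{lemma}
\begin{proof}
As $w_k+p_k=z_k+d_k$, inequality \eqref{eq:star} gives $\ip{v_k,z_k-u^*}\ge\mu\|v_k\|^2-\ip{v_k,d_k}$. Expanding the two squares in $D_{k+1}$, we obtain
\begin{equation}\label{eq:m1}
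D_{k+1}\le D_k-2\gamma\mu\|v_k\|^2+2\gamma\ip{v_k,d_k}-(2\gamma-\gamma^2)\|m_k\|^2+\gamma^2\|v_k+m_k\|^2.
\end{equation}
Let $r_k=q_{k+1}-q_k$. By \eqref{eq:lip} and \eqref{eq:rec},
\begin{equation}\label{eq:m2}
(1+2\mu)\|d_{k+1}\|^2+\|r_k\|^2\le\|d_k\|^2+2\gamma\ip{v_k,d_k}+2\gamma\ip{m_k,d_k}+\gamma^2\|v_k+m_k\|^2.
\end{equation}
The term $\ip{v_k,d_k}$ nearly telescopes. Indeed, $2\ip{v_k,d_k}=\|v_k\|^2+\|d_k\|^2-\|y_k\|^2$, and $y_{k+1}=v_k+r_k$ implies $\|v_k\|^2\le\|y_{k+1}\|^2-2\ip{v_k,r_k}$. By Young's inequality,
\begin{equation}\label{eq:m3}
4\gamma\ip{v_k,d_k}\le2\gamma\big(\|y_{k+1}\|^2-\|y_k\|^2+\|d_k\|^2\big)+\|r_k\|^2+4\gamma^2\|v_k\|^2.
\end{equation}
Add \eqref{eq:m1}--\eqref{eq:m3}, and use the bounds $2\ip{m_k,d_k}\le2\|d_k\|^2+\frac12\|m_k\|^2$, $\|v_k+m_k\|^2\le2\|v_k\|^2+2\|m_k\|^2$, and $4\gamma\le2\mu$. This gives
\[
h_{k+1}\le h_k-(2\gamma\mu-8\gamma^2)\|v_k\|^2-\big(\tfrac32\gamma-5\gamma^2\big)\|m_k\|^2.
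\]
The first claim follows, since $\mu=16\gamma$ and $\gamma\le\frac1{32}$. For the second, \eqref{eq:size} gives
\[
2\gamma\|y_k\|^2\le\tfrac\mu4\|v_k\|^2+4\gamma\|d_k\|^2\le\tfrac12\|z_k-u^*\|^2+\big(\tfrac12+4\gamma\big)\|d_k\|^2.\qedhere
\]
\end{proof}

Let $H=32R^2$. Since $\|w_0-w^*\|\le2R$, inequality \eqref{eq:lip} gives $\|z_0-u^*\|\le4R$ and $\|v_0\|^2\le8R^2=H/4$. Thus $h_0\le H$. By Lemma~\ref{lem:merit} and $\|m_k\|^2\le2D_k$,
\begin{equation}\label{eq:sums}
\gamma\sum_{k\ge0}\|m_k\|^2\le H,\qquad \gamma^2\sum_{k\ge0}\|v_k\|^2\le\frac H{24},\qquad \sup_k\|m_k\|^2\le4H.
\end{equation}
The middle bound already gives a complexity of $O(\frac{L^2R^2}{\delta^2\epsilon^2})$ for the points $Jw_k$. The next lemma gains a factor of $\gamma$ by passing to the averages.

\begin{lemma}\label{lem:avg}
Under the assumptions of Lemma~\ref{lem:merit}, $\gamma\sum_{k\ge0}\|V(\bar w_k)\|^2\le73H$.
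\end{lemma}
\begin{proof}
For any sequence $(s_k)$, let $\bar s_0=s_0$, $\bar s_{k+1}=(1-\gamma)\bar s_k+\gamma s_k$, and $\tilde s_k=s_k-\bar s_k$. This agrees with the notation in \eqref{eq:alg}. We bound $\bar v_k$ first, and then the difference $V(\bar w_k)-\bar v_k$.

Let $t_k=\bar v_k+m_k$. By \eqref{eq:rec}, $t_{k+1}=(1-\gamma)t_k-\gamma m_k$, so convexity gives $\|t_{k+1}\|^2\le(1-\gamma)\|t_k\|^2+\gamma\|m_k\|^2$. Summing, $\gamma\sum_k\|t_k\|^2\le\|v_0\|^2+H\le\frac54H$. Hence
\begin{equation}\label{eq:vbar}
\gamma\sum_{k\ge0}\|\bar v_k\|^2\le2\gamma\sum_{k\ge0}\big(\|t_k\|^2+\|m_k\|^2\big)\le\tfrac92H.
\end{equation}

Define random indices by $I_0=0$, with $I_{k+1}=k$ with probability $\gamma$ and $I_{k+1}=I_k$ otherwise, independently of the past. Then $\bar s_k=\ee s_{I_k}$, and the law of total variance gives $\Var s_{I_{k+1}}=(1-\gamma)\Var s_{I_k}+\gamma(1-\gamma)\|\tilde s_k\|^2$. Let
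\[
\sigma_k=\Var w_{I_k}-\Var p_{I_k}-\Var q_{I_k}.
\]
The map $(P,Q)$ is $1$-Lipschitz by \eqref{eq:lip}. So Fact~\ref{fact:var} gives $\sigma_k\ge0$ and
\begin{equation}\label{eq:commute}
\|V(\bar w_k)-\bar v_k\|^2\le2\sigma_k.
\end{equation}
Summing the variance recursion, and using $\sigma_0=0$,
\[
\sigma_{N+1}+\gamma\sum_{k=0}^N\sigma_k=\gamma(1-\gamma)\sum_{k=0}^N\big(\|\tilde w_k\|^2-\|\tilde p_k\|^2-\|\tilde q_k\|^2\big).
\]
Both sides are nonnegative and $\tilde w_0=0$. Therefore
\begin{equation}\label{eq:sigma}
\sum_{k=0}^N\sigma_k\le\sum_{k=0}^{N-1}\big(\|\tilde w_{k+1}\|^2-\|\tilde p_k\|^2-\|\tilde q_k\|^2\big).
\end{equation}

We have $\bar w_1=w_0=\bar z_1-\bar p_0$ and $w_{k+1}=z_{k+1}-p_k$. By induction, $\bar w_{k+1}=\bar z_{k+1}-\bar p_k$, and so $\tilde w_{k+1}=m_{k+1}-\tilde p_k$. Thus $\|\tilde p_k\|^2$ cancels in \eqref{eq:sigma}. As $\tilde p_k=v_k-\bar v_k-\tilde q_k$, the $k$th summand on the right equals
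\[
\|m_{k+1}\|^2-2\ip{m_{k+1},v_k-\bar v_k-\tilde q_k}-\|\tilde q_k\|^2\le3\|m_{k+1}\|^2+\|\bar v_k\|^2-2\ip{m_{k+1},v_k}.
\]
To bound the last term, square the identity $m_{k+1}+\gamma v_k=(1-2\gamma)m_k$. This gives
\[
-2\gamma\ip{m_{k+1},v_k}\le\|m_{k+1}\|^2-\|m_k\|^2+4\gamma\|m_k\|^2+\gamma^2\|v_k\|^2.
\]
Substituting into \eqref{eq:sigma}, and using \eqref{eq:sums} and \eqref{eq:vbar},
\[
\gamma\sum_{k=0}^N\sigma_k\le3H+\tfrac92H+4H+4H+\tfrac1{24}H\le16H.
\]
Finally, \eqref{eq:commute} gives $\|V(\bar w_k)\|^2\le2\|\bar v_k\|^2+4\sigma_k$, and $9H+64H=73H$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $F$ be $L$-Lipschitz, let $A$ be maximally monotone, and let Assumption~\ref{as} hold with $0\le\rho<1/L$. For any $u_0\in\rr^d$, the outputs $\bar u_k$ of \eqref{eq:alg} satisfy the following.
\begin{itemize}
\item[(i)] The sequence $(\bar u_k)$ is bounded, and each of its accumulation points is a zero of $F+A$.
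\item[(ii)] With $C=3\cdot10^5$, for all $k\ge0$,
\[
\frac1{k+1}\sum_{i=0}^k\res(\bar u_i)^2\le\frac{CL^2\|u_0-u^*\|^2}{(1-\rho L)(k+1)}.
\]
\end{itemize}
In particular, $O\big(1+\frac{L^2R^2}{(1-\rho L)\epsilon^2}\big)$ evaluations of $F$ and $J$ suffice to find a point with $\res(u)\le\epsilon$.
\end{theorem}
\begin{proof}
Take $R=\|u_0-u^*\|$. Since $\eta\ge\frac1{2L}$ and $\gamma=\frac\delta{32}$, Lemma~\ref{lem:avg} gives
\[
\sum_{i\ge0}\res(\bar u_i)^2\le\frac1{\eta^2}\sum_{i\ge0}\|V(\bar w_i)\|^2\le4L^2\cdot\frac{32}{\delta}\cdot73\cdot32R^2\le\frac{CL^2R^2}{\delta}.
\]
This proves (ii). It also proves the last claim, as we may stop once $\|V(\bar w_k)\|\le\eta\epsilon$.

By Lemma~\ref{lem:merit}, the points $w_k+p_k=z_k+d_k$ are bounded. By \eqref{eq:size}, so are the $Jw_k$, and hence also $p_k$, $w_k$, $\bar w_k$, and $\bar u_k$. Every accumulation point of $(\bar u_k)$ therefore equals $Jw$ for an accumulation point $w$ of $(\bar w_k)$. As $V$ is continuous and $V(\bar w_k)\to0$, we have $V(w)=0$, which proves (i).
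\end{proof}

\begin{remark}
The method needs $L$ and $\rho$, but neither $R$ nor $\epsilon$. We have not optimized $C$, and for small $\rho L$ the bound of \citet{ddj} has a better numerical constant.
\end{remark}

\section{Lower Bounds: The Optimal Rate and the Threshold $\rho L=1$}

In this section $A=0$. Let $E_m\subseteq\rr^M$ be the span of the first $m$ basis vectors, with $E_0=\{0\}$ and $E_m=\rr^M$ for $m\ge M$. If $F$ is $1$-Lipschitz and satisfies Assumption~\ref{as} with parameter $\rho L$ at $u^*$, then for $t>0$ the \emph{rescaled} operator $u\mapsto tL\,F(u/t)$ is $L$-Lipschitz and satisfies it with parameter $\rho$ at $tu^*$. So we can carry out the constructions with $L=1$.

\paragraph{The range $\rho L<1$.}
The hard operator is a chain of $T\asymp L^2R^2/\epsilon^2$ blocks, each of which takes $\Omega(1/\delta)$ queries to cross. Each block is built from the following matrix.

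\begin{lemma}\label{lem:K}
Let $n\ge3$, $\theta=\frac1{2\sqrt n}$, and $q=\frac1{1+\theta}$. Let $K$ be the skew-symmetric $n\times n$ matrix with entries $K_{ij}=\sgn(i-j)\,q^{|i-j|}$, and let $S=\frac14I-\frac34K$. Then:
\begin{itemize}
\item[(i)] $\|K\|\le4\sqrt n$;
\item[(ii)] if $(I+K)x$ vanishes beyond coordinate $r$, then $x$ vanishes beyond coordinate $r+1$;
\item[(iii)] the vector $x^\circ=S^{-1}e_1$ satisfies $\|x^\circ\|\le4$ and $x^\circ_n\ge\frac12$.
\end{itemize}
\end{lemma}
\begin{proof}
The absolute row and column sums of $K$ are at most $\frac{2q}{1-q}=4\sqrt n$, which proves (i).

For $i\ge2$, subtract $q$ times row $i-1$ of $I+K$ from row $i$. The resulting row is zero before position $i$, and equals $1+q^2$ at position $i$. In (ii), it is orthogonal to $x$ for all $i\ge r+2$. Back substitution from $i=n$ gives $x_i=0$ for these $i$.

The symmetric part of $S$ is $\frac14I$, so $S$ is invertible and $x_1^\circ=\ip{Sx^\circ,x^\circ}=\frac14\|x^\circ\|^2$. Thus $x_1^\circ\ge0$ and $\|x^\circ\|\le4$. Summing geometric series gives $\theta(K\one)_i=q^{n-i}-q^{i-1}$. It follows that $g=e_1+e_n+\theta\one$ satisfies $Kg=e_n-e_1$. Therefore
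\[
1+\theta=\ip{Sx^\circ,g}=\tfrac14\ip{x^\circ,g}+\tfrac34\ip{x^\circ,Kg}=x_n^\circ-\tfrac12x_1^\circ+\tfrac\theta4\ip{x^\circ,\one}\le x_n^\circ+\tfrac12.\qedhere
\]
\end{proof}

To link the blocks while keeping the Lipschitz constant at most $1$, we specify the operator as a function of $a=y+F_0(y)$. In this variable, the Lipschitz condition only restricts the symmetric part of the Jacobian.

\begin{lemma}\label{lem:chain}
There are absolute constants $c_0,C_0>0$ with the following property. For every $\delta\in(0,1]$ and integer $T\ge1$, there exist $M\ge\frac{T}{1000\delta}$ and a $1$-Lipschitz operator $F_0:\rr^M\to\rr^M$ with a zero $y^*$, such that $\|y^*\|^2\le C_0T$, $y_M^*\ne0$, and:
\begin{itemize}
\item[(i)] $\ip{F_0(y),y-y^*}\ge(2\delta-1)\|F_0(y)\|^2$ for all $y$;
\item[(ii)] $F_0(E_m)\subseteq E_{m+4}$ for all $m\ge0$;
\item[(iii)] $\|F_0(y)\|\ge c_0$ whenever $y\in E_m$ and $m<M-4$;
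\item[(iv)] $\|F_0(y)\|\ge\kappa\|y-y^*\|$ for all $y$, where $\kappa>0$ may depend on $T$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{The case $\delta>10^{-3}$.} Let $M=T$, $y^*=\one$, and $F_0(y)_i=\frac15(y_i-\tau_i)$, where $\tau_1=1$ and $\tau_i=\min\{1,2|y_{i-1}|+2|y_i|\}$ for $i\ge2$. The map $y\mapsto\tau$ is $4$-Lipschitz, so $F_0$ is $1$-Lipschitz. Property (ii) is immediate. Since $\tau_i$ lies between $y_i$ and $1$, we have $\ip{F_0(y),y-\one}\ge5\|F_0(y)\|^2$, which gives (i). If $|y_i|<\frac12$ for some $i$, then the first such $i$ has $\tau_i=1$, and so $\|F_0(y)\|\ge\frac1{10}$. This gives (iii). For (iv), if $\tau_i=1$ then $|y_i-1|\le5\|F_0(y)\|$. Otherwise $|y_i|<\frac12$, and so $|y_i-1|\le\frac32\le15\|F_0(y)\|$.

\medskip\noindent\textbf{The case $\delta\le10^{-3}$.} Let $n=\lfloor\frac1{256\delta}\rfloor\ge3$ and $M=T(n+1)\ge\frac T{256\delta}$. Index the coordinates of $\rr^{n+1}$ by $0,\dots,n$. With $S$ and $x^\circ$ from Lemma~\ref{lem:K}, let
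\[
B=\begin{pmatrix}\frac14&e_1^\top\\-e_1&S\end{pmatrix},\qquad z^\circ=\begin{pmatrix}1\\x^\circ\end{pmatrix},\qquad \beta=\tfrac14\|z^\circ\|^2\in\big[\tfrac14,\tfrac{17}4\big].
\]
Then $B+B^\top=\frac12I$, $\|B\|\le\frac54+3\sqrt n\le4\sqrt n$, and $Bz^\circ=\beta e_0$. Split $z\in\rr^M$ into consecutive blocks $z_1,\dots,z_T\in\rr^{n+1}$, and define
\[
\hat G_j(z)=Bz_j-\tau_j\beta e_0,\qquad \tau_1=1,\qquad \tau_j=\min\big\{1,\,4|z_{j-1,n}|+4\|z_j\|\big\}\quad(j\ge2).
\]
Let $\Lambda$ be the diagonal matrix that multiplies coordinate $0$ of each block by $\alpha=\frac1{136}$ and fixes the other coordinates. Set
\[
G(a)=\Lambda\hat G(\Lambda a),\qquad y^*=\Lambda^{-1}(z^\circ,\dots,z^\circ).
\]
Then $G(y^*)=0$, $\|y^*\|^2\le(\alpha^{-2}+16)T$, and $y_M^*\ge\frac12$. Below, $z$ denotes $\Lambda a$.

The map $z\mapsto\tau$ is $8$-Lipschitz. Writing $\Delta$ for the difference of values at two points, we get
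\begin{equation}\label{eq:onesided}
\ip{\Delta G,\Delta a}=\tfrac14\|\Delta z\|^2-\alpha\beta\sum_j\Delta\tau_j\,\Delta a_{j,0}\le\big(\tfrac14+8\alpha\beta\big)\|\Delta a\|^2\le\tfrac12\|\Delta a\|^2.
\end{equation}
Thus $I-G$ is Lipschitz and strongly monotone, and hence a bijection. Define
\[
F_0(y)=G(a),\qquad\text{where } y=a-G(a).
\]
Then $F_0(y^*)=0$. By \eqref{eq:onesided}, $\|\Delta y\|^2=\|\Delta a\|^2-2\ip{\Delta G,\Delta a}+\|\Delta G\|^2\ge\|\Delta G\|^2$, so $F_0$ is $1$-Lipschitz.

\emph{Proof of (i).} We claim that every block satisfies
\begin{equation}\label{eq:block}
\ip{\hat G_j,z_j-z^\circ}\ge\frac{\|\hat G_j\|^2}{128n}.
\end{equation}
If $\tau_j=1$, then $\hat G_j=B(z_j-z^\circ)$, and the claim follows from $B+B^\top=\frac12I$ and $\|B\|^2\le16n$. If $\tau_j<1$, then $\|z_j\|\le\tau_j/4$. Using $B^\top z^\circ=\frac12z^\circ-\beta e_0$ and $\frac12\|z^\circ\|=\sqrt\beta\le2\beta$, we get
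\begin{align*}
\ip{\hat G_j,z_j-z^\circ}&=\tfrac14\|z_j\|^2+\tau_j\beta-\tfrac12\ip{z_j,z^\circ}+(1-\tau_j)\beta z_{j,0}\\
&\ge\tfrac14\|z_j\|^2+\tau_j\beta-3\beta\|z_j\|\ \ge\ \tfrac14\big(\|z_j\|^2+\tau_j\beta\big).
\end{align*}
Also $\|\hat G_j\|^2\le32n\|z_j\|^2+2\tau_j^2\beta^2\le32n(\|z_j\|^2+\tau_j\beta)$, which proves \eqref{eq:block}. Summing over $j$ and using $\|G(a)\|\le\|\hat G(z)\|$ gives $\ip{G(a),a-y^*}\ge2\delta\|G(a)\|^2$. Since $y=a-G(a)$, this is (i).

\emph{Proof of (ii).} We use two observations about the equation $y=a-G(a)$.
\begin{itemize}
\item[(a)] If block $y_j$ vanishes beyond index $r\ge1$, then $a_j$ vanishes beyond index $r+1$. Indeed, with $x=(a_{j,1},\dots,a_{j,n})$, coordinates $1,\dots,n$ of $y_j$ form the vector $\frac34(I+K)x+\alpha a_{j,0}e_1$, and Lemma~\ref{lem:K}(ii) applies.
\item[(b)] If $j\ge2$, $y_j=0$, and $a_{j-1,n}=0$, then $a_j=0$. Indeed, let $a'$ be $a$ with block $j$ set to zero. Then $G_j(a')=0$ and $G_j(a)=a_j$, so \eqref{eq:onesided} gives $\|a_j\|^2\le\frac12\|a_j\|^2$.
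\end{itemize}
Let $y\in E_m$ with $m<M$. Let the $m$th coordinate have index $r$ in block $j$, taking $(j,r)=(1,0)$ if $m=0$. If $r\le n-2$, then by (a), $a_j$ vanishes beyond index $\max\{r,1\}+1<n$, and by (b) all later blocks vanish. If $r\ge n-1$ and $j<T$, then by (a), $a_{j+1}$ vanishes beyond index $2<n$, and by (b) all later blocks vanish. In the remaining case $m\ge M-1$. So in all cases $a\in E_{m+4}$, and hence $F_0(y)=a-y\in E_{m+4}$.

\emph{Proof of (iii) and (iv).} Suppose that $|z_{j,n}|<\frac14$ for some $j$. The first such $j$ has $\tau_j=1$, and so, by Lemma~\ref{lem:K}(iii),
\begin{equation}\label{eq:large}
\|\hat G(z)\|\ge\|B(z_j-z^\circ)\|\ge\tfrac14\|z_j-z^\circ\|\ge\tfrac1{16}.
\end{equation}
In (iii) we have $a\in E_{M-1}$, so \eqref{eq:large} applies and $\|F_0(y)\|\ge\alpha/16$.

For (iv), consider any block $j$. If $\tau_j=1$, then $\|z_j-z^\circ\|\le4\|\hat G(z)\|$. Otherwise $\|z_j\|<\frac14$, so $\|\hat G(z)\|\ge\frac1{16}$ as above, and $\|z_j-z^\circ\|\le5\le80\|\hat G(z)\|$. Therefore $\|y-y^*\|\le\|a-y^*\|+\|G(a)\|\le(80\alpha^{-2}\sqrt T+1)\|F_0(y)\|$.
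\end{proof}

We hide the chain by a random rotation. Let $U\in\rr^{d\times M}$ be uniformly distributed among matrices with orthonormal columns $U_1,\dots,U_M$. Given $\omega>0$, call a point $u$ \emph{$m$-blind} if $|\ip{U_i,u}|\le\omega\|u\|$ for all $i>m$. The following argument is standard \citep{ws,cdhs}.

\begin{lemma}\label{lem:hide}
Let $d\ge M+M^2/\omega^2$, and let $F_U$ be an operator on $\rr^d$ for each $U$. Suppose that for each $m<M-4$ there is a measurable function $\Gamma_m$ such that every $m$-blind point $u$ satisfies
\[
F_U(u)=\Gamma_m(u,U_1,\dots,U_{m+4})\qquad\text{and}\qquad\|F_U(u)\|\ge c_1.
\]
If an algorithm makes fewer than $M/4$ queries to $F_U$, then with probability at least $3/4$ all the answers have norm at least $c_1$.
\end{lemma}
\begin{proof}
Fix the random seed of the algorithm. Consider the run in which the $t$th query $u_t$ is answered by $\Gamma_{4(t-1)}$. In this run, $u_t$ depends only on $U_1,\dots,U_{4(t-1)}$. Given these columns, each later column $U_i$ is uniform on the unit sphere of their orthogonal complement. So the conditional expectation of $\ip{U_i,u_t}^2$ is at most $\|u_t\|^2/(d-M)$. Apply Markov's inequality and a union bound over at most $M^2/4$ pairs $(i,t)$. With probability at least $3/4$, every $u_t$ is $4(t-1)$-blind, and on this event the run coincides with the true one.
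\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $0\le\rho<1/L$ and $0<\epsilon\le cLR$,
\[
N^*\ge\frac{c\,L^2R^2}{(1-\rho L)\,\epsilon^2}.
\]
\end{theorem}
\begin{proof}
Take $F_0$ from Lemma~\ref{lem:chain}, with $T$ chosen at the end. Let $b=\delta/8$, $\vartheta=\frac{|y_M^*|}{4\|y^*\|}$, and $\kappa'=\min\{\kappa,b\}$. Let $\nu\in(0,1]$ be sufficiently small in terms of $\delta$ and $\kappa'$. Write $u^*=Uy^*$ and $y=U^\top u$. We erase the small coordinates of $y$ by soft thresholding:
\[
\lambda(u)=\frac\nu{\sqrt M}\min\big\{\|u-u^*\|,\vartheta\|u\|\big\},\qquad s_i=\sgn(y_i)\big(|y_i|-\lambda(u)\big)_+ .
\]
Define
\[
F_U(u)=UF_0(s)+b(u-Us).
\]

We first check the assumptions on the operator. The map $u\mapsto s$ is $(1+\nu)$-Lipschitz. So the Lipschitz constant of $F_U$ is at most $(1+b)(1+\nu)+b\le\ell:=1+\delta/2$. Compare $F_U$ with $\hat F(u)=UF_0(y)+b(u-Uy)$, whose two terms are orthogonal. By Lemma~\ref{lem:chain}(i) and (iv),
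\[
\ip{\hat F(u),u-u^*}\ge(2\delta-1)\|\hat F(u)\|^2,\qquad \kappa'\|u-u^*\|\le\|\hat F(u)\|\le\|u-u^*\|.
\]
Since $\|s-y\|\le\nu\|u-u^*\|$, we have $\|F_U(u)-\hat F(u)\|\le2\nu\|u-u^*\|$. Hence $F_U(u^*)=0$, and
\[
\ip{F_U(u),u-u^*}+\big(1-\tfrac32\delta\big)\|F_U(u)\|^2\ge\big(\tfrac\delta2\kappa'^2-10\nu\big)\|u-u^*\|^2\ge0.
\]
As $\ell(1-\frac32\delta)\le1-\delta$, the operator $F_U/\ell$ is $1$-Lipschitz and satisfies Assumption~\ref{as} with parameter $1-\delta$.

Next, we check the hypotheses of Lemma~\ref{lem:hide} with $\omega=\nu\vartheta/\sqrt M$. Let $u$ be $m$-blind, where $m<M-4$. If $\|u-u^*\|<\vartheta\|u\|$, then $\|u\|\le\frac43\|y^*\|$, and
\[
|y_M^*|\le|y_M|+\|u-u^*\|\le2\vartheta\|u\|\le\tfrac23|y_M^*|,
\]
which is impossible. So $\lambda(u)=\omega\|u\|$. Thus $s$ lies in $E_m$ and is determined by $u,U_1,\dots,U_m$. By Lemma~\ref{lem:chain}(ii), $F_U(u)$ is determined by $u,U_1,\dots,U_{m+4}$. By Lemma~\ref{lem:chain}(iii),
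\[
\|F_U(u)\|\ge\|U^\top F_U(u)\|=\|F_0(s)+b(y-s)\|\ge c_0-\nu\|u-u^*\|.
\]
Also $\|F_U(u)\|\ge(\kappa'-2\nu)\|u-u^*\|\ge\nu\|u-u^*\|$. Adding the two bounds gives $\|F_U(u)\|\ge c_0/2$, and so $\|F_U(u)/\ell\|\ge c_0/3$.

Finally, rescale $F_U/\ell$ with $t=\frac{4\epsilon}{c_0L}$, and take $T=\lfloor\frac{R^2}{C_0t^2}\rfloor$, which is at least $1$ for small $c$. Every $U$ then yields an instance. By Lemma~\ref{lem:hide}, an algorithm with fewer than $M/4$ queries succeeds with probability at most $1/4$ on average over $U$, and hence on some instance. Since $M/4\ge\frac T{4000\delta}$, the theorem follows.
\end{proof}

\paragraph{Gradient fields and the range $\rho L\ge1$.}
The remaining two lower bounds use operators $F=\nabla f$. They apply to \eqref{eq:minmax} through the objective $f(x)-\frac L2\|y\|^2$, whose operator $(\nabla f(x),Ly)$ has the same parameters $L,\rho,R$.

\begin{proposition}\label{prop:grad}
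There is an absolute constant $c>0$ such that, for all $\rho\ge0$ and $0<\epsilon\le cLR$, at least $cL^2R^2/\epsilon^2$ queries are needed, even on instances that are gradient fields.
\end{proposition}
\begin{proof}
Fix smooth nondecreasing functions $\Psi,\Phi:\rr\to[0,1]$. We require $\Psi=0$ on $(-\infty,\frac14]$ and $\Psi=1$ on $[\frac12,\infty)$. We also require $\Phi'=0$ outside $(-3,1)$ and $\Phi'\ge\frac15$ on $[-2,\frac12]$. For $y\in\rr^M$, with the convention $y_0=1$, let
\[
g(y)=\sum_{i=1}^M\Big(\tfrac12(-y_i-1)_+^2-\Psi(y_{i-1})\Phi(y_i)\Big).
\]
Then $\nabla g$ is $O(1)$-Lipschitz. Each $\partial_ig$ is nonpositive and vanishes when $y_i\ge1$, so $\nabla g(\one)=0$ and $\ip{\nabla g(y),y-\one}\ge0$. If $y_M<\frac12$, then the first $i$ with $y_i<\frac12$ has $|\partial_ig(y)|\ge\frac15$.

Let $r=2\sqrt M$ and $u^*=U\one$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Define
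\[
f_U(u)=\chi(\|u\|/r)\,\big(g(U^\top u)-5r^2\big)+\tfrac12(\|u\|-r)_+^2.
\]
For $\|u\|\le3r$, the factor $g(U^\top u)-5r^2$ is negative and of size $O(r^2)$, and its gradient has norm $O(r)$. So $\nabla f_U$ is $O(1)$-Lipschitz, and $\nabla f_U(u^*)=0$. For $\|u\|\ge r=2\|u^*\|$, we have $\ip{u/\|u\|,u-u^*}\ge\frac13\|u-u^*\|$. It follows that, for all $u$,
\[
\ip{\nabla f_U(u),u-u^*}\ge\tfrac13(\|u\|-r)_+\|u-u^*\|.
\]
Thus Assumption~\ref{as} holds with $\rho=0$, and $\|\nabla f_U(u)\|\ge\frac1{30}$ when $\|u\|\ge r+\frac1{10}$.

Let $\omega=\frac1{13r}$, and let $u$ be $m$-blind with $m<M$. If $\|u\|\ge3r$, then $\nabla f_U(u)$ does not depend on $U$. Otherwise, $y=U^\top u$ has $|y_i|<\frac14$ for $i>m$, so $\nabla f_U(u)$ is determined by $u,U_1,\dots,U_{m+1}$. If moreover $\|u\|<r+\frac1{10}$, then $\|\nabla f_U(u)\|\ge\frac15-\frac1{10}$. So Lemma~\ref{lem:hide} applies with $c_1=\frac1{30}$. Dividing by the Lipschitz constant and rescaling as in Theorem~\ref{thm:lower}, with $M\asymp L^2R^2/\epsilon^2$, completes the proof.
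\end{proof}

At $\rho L=1$ the problem changes in kind. For example, the scalar operator $u\mapsto\max\{t,-u\}$ with $t>0$ satisfies inequality \eqref{eq:wmvi} with $\rho=L=1$ and $u^*=0$, yet it has no zero. We show that a zero can be planted in such an operator without changing it outside a thin cylinder.

\begin{theorem}\label{thm:threshold}
Let $\rho\ge1/L$, $d\ge2$, and $\epsilon>0$. Any randomized algorithm that succeeds with probability at least $1/2$ on all instances $F=\nabla f$ in dimension $d$ needs at least $\frac12\big(\frac{LR}{4\epsilon}\big)^{d-1}$ queries. This holds even if each query also returns the value of $f$.
\end{theorem}
\begin{proof}
It suffices to treat $L=\rho=1$. Let $t=2\epsilon$, and write $u=(u_1,u')\in\rr\times\rr^{d-1}$. For $\|\xi\|\le R$, let $u^*=(0,\xi)$ and
\[
\phi(a)=\min\big\{ta_1,\ \tfrac14\|a-u^*\|^2\big\},\qquad f(u)=\max_{a:\,a_1\ge0}\big\{\phi(a)-\tfrac12\|a-u\|^2\big\}.
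\]

The function $\psi=\frac12\|\cdot\|^2-\phi$, restricted to $\{a_1\ge0\}$, is a maximum of two $\frac12$-strongly convex functions. Also $f=\psi^*-\frac12\|\cdot\|^2$, where $\psi^*$ is the convex conjugate. Hence the maximizer $a(u)$ is unique, and $\nabla f(u)=a(u)-u$. Since $u\in\partial\psi(a(u))$, strong convexity gives $\ip{\Delta a,\Delta u}\ge\frac12\|\Delta a\|^2$ for any two points. This is equivalent to $\|\Delta a-\Delta u\|\le\|\Delta u\|$, so $\nabla f$ is $1$-Lipschitz.

At $u=u^*$, the maximand is at most $-\frac14\|a-u^*\|^2$, and it equals $0$ at $a=u^*$. So $\nabla f(u^*)=0$. Now let $u$ be arbitrary, let $a=a(u)$, and let $a^s=u^*+s(a-u^*)$ for $s\ge1$. The point $a^s$ is feasible and $\phi(a^s)\ge\phi(a)$. Optimality of $a$ therefore forces $\|a^s-u\|^2\ge\|a-u\|^2$. Differentiating at $s=1$,
\[
0\le\ip{a-u,a-u^*}=\ip{\nabla f(u),u-u^*}+\|\nabla f(u)\|^2,
\]
which is Assumption~\ref{as} with $\rho=1$.

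Suppose that $\|u'-\xi\|\ge2t$. The point $\hat a=((u_1+t)_+,u')$ maximizes $ta_1-\frac12\|a-u\|^2$ over $\{a_1\ge0\}$. Moreover, $\frac14\|\hat a-u^*\|^2\ge\frac14\hat a_1^2+t^2\ge t\hat a_1$, so $\phi(\hat a)=t\hat a_1$. As $\phi(a)\le ta_1$ everywhere, we conclude that $a(u)=\hat a$. Thus $f(u)$ does not depend on $\xi$, and
\[
\nabla f(u)=\max\{t,-u_1\}\,e_1,
\]
which has norm greater than $\epsilon$.

Draw $\xi$ uniformly from the ball of radius $R$ in $\rr^{d-1}$. Fix the seed of an algorithm with $N$ queries, and consider the queries it makes when it always receives these $\xi$-independent answers. The true run can succeed only if one of them has $\|u'-\xi\|<2t$. This has probability at most $N(2t/R)^{d-1}$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:threshold} establish \eqref{eq:main}. They determine, up to absolute constants and for every $\rho\ge0$, the dimension-free oracle complexity of the class of operators introduced by \citet{ddj}, in the Euclidean norm with exact evaluations. They also show that constraints do not increase this complexity.

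For the subclass of operators that arise from min-max objectives, our bounds are tight in the range of $\rho$ and, for each fixed $\rho L<1$, in $LR/\epsilon$. The operators in Theorem~\ref{thm:lower} are not built from such objectives, and we do not know whether the factor $1/(1-\rho L)$ is necessary for this subclass. It would also be interesting to find the optimal dependence on $1-\rho L$ under stochastic oracles, and the threshold for $\rho$ in $\ell_p$ norms.

\begin{thebibliography}{99}\small

\bibitem[Alacaoglu and Kim(2026)]{ak26}
A.~Alacaoglu and J.-H.~Kim. Solving stochastic variational inequalities without the bounded variance assumption. arXiv:2602.05531, 2026.

\bibitem[Alacaoglu et~al.(2024)]{akw}
A.~Alacaoglu, D.~Kim, and S.~J.~Wright. Revisiting inexact fixed-point iterations for min-max problems: Stochasticity and structured nonconvexity. In \emph{ICML}, 2024. arXiv:2402.05071.

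\bibitem[Anagnostides et~al.(2025)]{afsz}
I.~Anagnostides, G.~Farina, T.~Sandholm, and B.~H.~Zhang. A polynomial-time algorithm for variational inequalities under the Minty condition. Preprint, 2025.

\bibitem[B\"ohm(2022)]{bohm}
A.~B\"ohm. Solving nonconvex-nonconcave min-max problems exhibiting weak Minty solutions. arXiv:2201.12247, 2022.

\bibitem[Carmon et~al.(2020)]{cdhs}
Y.~Carmon, J.~C.~Duchi, O.~Hinder, and A.~Sidford. Lower bounds for finding stationary points I. \emph{Mathematical Programming}, 184, 2020.

\bibitem[Daskalakis et~al.(2021)]{dsz}
C.~Daskalakis, S.~Skoulakis, and M.~Zampetakis. The complexity of constrained min-max optimization. In \emph{STOC}, 2021.

\bibitem[Diakonikolas et~al.(2021)]{ddj}
J.~Diakonikolas, C.~Daskalakis, and M.~I.~Jordan. Efficient methods for structured nonconvex-nonconcave min-max optimization. In \emph{AISTATS}, 2021. arXiv:2011.00364.

\bibitem[Fan et~al.(2024)]{fan}
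Y.~Fan, Y.~Li, and B.~Chen. Weaker MVI condition: Extragradient methods with multi-step exploration. In \emph{ICLR}, 2024.

\bibitem[Hinder et~al.(2020)]{hss}
O.~Hinder, A.~Sidford, and N.~Sohoni. Near-optimal methods for minimizing star-convex functions and beyond. In \emph{COLT}, 2020.

\bibitem[Hirsch et~al.(1989)]{hpv}
M.~D.~Hirsch, C.~H.~Papadimitriou, and S.~A.~Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{Journal of Complexity}, 5, 1989.

\bibitem[Minty(1962)]{minty}
G.~J.~Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Mathematical Journal}, 29, 1962.

\bibitem[Nemirovski and Yudin(1983)]{ny}
A.~Nemirovski and D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem[Pethick et~al.(2022)]{pethick22}
T.~Pethick, P.~Latafat, P.~Patrinos, O.~Fercoq, and V.~Cevher. Escaping limit cycles: Global convergence for constrained nonconvex-nonconcave minimax problems. In \emph{ICLR}, 2022.

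\bibitem[Pethick et~al.(2025)]{pmc}
T.~Pethick, I.~Mavrothalassitis, and V.~Cevher. Efficient interpolation between extragradient and proximal methods for weak MVIs. In \emph{ICLR}, 2025.

\bibitem[Popov(1980)]{popov}
L.~D.~Popov. A modification of the Arrow--Hurwicz method for search of saddle points. \emph{Mathematical Notes}, 28, 1980.

\bibitem[Soleymani et~al.(2026)]{sfj}
A.~Soleymani, G.~Farina, and P.~Jaillet. Resolvent ellipsoid for Minty set inclusions. arXiv:2611.11691, 2026.

\bibitem[Woodworth and Srebro(2016)]{ws}
B.~Woodworth and N.~Srebro. Tight complexity bounds for optimizing composite objectives. In \emph{NeurIPS}, 2016.

\bibitem[Zarantonello(1971)]{zar}
E.~H.~Zarantonello. Projections on convex sets in Hilbert space and spectral theory. In \emph{Contributions to Nonlinear Functional Analysis}. Academic Press, 1971.

\bibitem[Zhang et~al.(2020)]{zxsl}
J.~Zhang, P.~Xiao, R.~Sun, and Z.-Q.~Luo. A single-loop smoothed gradient descent-ascent algorithm for nonconvex-concave min-max problems. In \emph{NeurIPS}, 2020.

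\bibitem[Zhang et~al.(2026)]{colombo}
H.~Zhang, W.~Wu, C.~Zhang, C.~Zheng, Y.~Li, C.~Fang, H.~Li, and Z.~Lin. Colombo: A frontier-to-frontier autoresearch system for oracle-based optimization. arXiv:2611.23080, 2026.

\end{thebibliography}

\end{document}
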